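\documentclass[prl,onecolumn,aps,letterpaper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Nonlinear instability of naked singularities and algebraically special solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the negative-mass Schwarzschild singularity and all Reissner-Nordstr\"om singularities are unstable under the full four-dimensional Einstein-Maxwell equations, for any cosmological constant. There are exact solutions that start arbitrarily close to the static one, keep its leading curvature divergence, and break down after an arbitrarily short retarded time. In the asymptotically flat case they radiate an infinite amount of energy. We also show that reflecting boundary conditions do not make the negative-mass Schwarzschild-anti-de Sitter spacetime linearly stable.
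\end{abstract}
\maketitle

\section{Introduction}

Whether a naked singularity can persist is a different question from whether it can form. Cosmic censorship addresses formation. Persistence can be tested on the static, spherically symmetric solutions with a timelike singularity, namely the negative-mass Schwarzschild and the Reissner-Nordstr\"om (RN) geometries and their (anti-)de Sitter versions. These are known to have growing linear modes. A linear mode, however, does not tell us whether the full field equations have a corresponding solution, or whether the growth saturates. In this paper we show that such solutions exist, and that some of them radiate without limit.

The linear problem was posed by Gibbons, Hartnoll and Ishibashi \cite{GHI}. Gleiser and Dotti \cite{GD} required that the curvature of a perturbation diverge no faster than that of the background, and found growing modes of the negative-mass Schwarzschild spacetime with this property. Cardoso and Cavagli\`a \cite{CC} identified them with Chandrasekhar's algebraically special modes \cite{Chandra} and extended them to Schwarzschild-de Sitter. They concluded that Schwarzschild-anti-de Sitter (SAdS) is stable under reflecting boundary conditions. Later work covered the super-extremal RN spacetime \cite{DGP}, the inner static region of RN black holes \cite{DG10}, and the excitation of the growing modes by generic data \cite{DG09}. All of these results are linear.

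Algebraically special modes are known to be linearized Robinson-Trautman solutions \cite{RT,CN}. In vacuum, Chru\'sciel's global existence theorem \cite{Chr} then gives exact solutions that tend to the negative-mass Schwarzschild metric in the past. They are smooth up to a final light cone and radiate a finite energy before it. With charge, the Robinson-Trautman equations are linearly unstable \cite{LC} and ill posed in both time directions \cite{KKR}. We solve them instead as a boundary value problem, with rough data on the final cone. Our main result, Theorem \ref{main}, is that an arbitrarily small perturbation can release infinite energy in an arbitrarily short time, with or without charge. Theorem \ref{ads} corrects the conclusion of Ref.\ \cite{CC} on SAdS.

\section{Exact perturbations and algebraically special modes}

The background is
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}.
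\end{equation}
We assume throughout that the singularity is timelike, that is,
\begin{equation}
Q\neq0,\qquad\text{or}\qquad Q=0\ \text{ and }\ M<0. \label{timelike}
\end{equation}
The static region next to it is $0<r<r_+$, where $r_+$ is the first positive zero of $f$, or infinity if there is none. We set $r_*=\int_0^r dr/f$ and $u=t-r_*$. The symbols $\nabla$, $\Delta$ and $\av{\cdot}$ denote the derivative, Laplacian and average on the unit sphere. The projection on harmonics of degree $l$ is $\Pi_l$, and $\lambda=l(l+1)$. Positive constants $C$, $c$ may change from line to line.

Let $\rho>0$ and $m$ be functions of $u$ and of the angles. The Robinson-Trautman fields are
\begin{gather}
ds^2=-F\,du^2-2\,du\,dr+r^2\rho\,d\Omega^2,\qquad {\cal F}=\frac{Q}{r^2}\,du\wedge dr+\frac{du\wedge dm}{2Q},\label{RT}\\
F=K+r\frac{\rho_u}{\rho}-\frac{2m}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3},\qquad K=\frac1\rho\Big(1-\frac12\Delta\ln\rho\Big).
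\end{gather}
Here $K$ is the Gaussian curvature of $\rho\,d\Omega^2$. If $Q=0$ we take ${\cal F}=0$ and $m=M$. The Einstein-Maxwell equations reduce exactly to the following equations (Ref.\ \cite{Exact}, Secs.\ 28.1 and 28.2; see Ref.\ \cite{OPZ} for $\Lambda\ne0$):
\begin{align}
&\Delta m=2Q^2\rho_u,\qquad \Delta K-6m\rho_u-4\rho m_u=\frac{|\nabla m|^2}{Q^2} &&(Q\neq0),\label{charged}\\
&\Delta K=6M\rho_u &&(Q=0).\label{vacuum}
\end{align}
They do not contain $\Lambda$. The background is $\rho=1$, $m=M$.

These fields obey the condition of Refs.\ \cite{GD,DGP} at the singularity. In a null frame aligned with $\partial_r$, the curvature components of positive boost weight vanish. Those of weight zero are $\Psi_2=-m/r^3+Q^2/r^4$ and the background values of $\Phi_{11}$ and $\Lambda$. Every algebraic curvature invariant is therefore the static one with $M$ replaced by $m$. In particular,
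\begin{equation}
R_{abcd}R^{abcd}=\frac{48(mr-Q^2)^2+8Q^4}{r^8}+\frac{8\Lambda^2}{3}.\label{kretschmann}
\end{equation}
In vacuum this is exactly the background value. With charge, the leading term $56Q^4/r^8$ is unchanged.

Define
\begin{equation}
E(u)=\av{m\rho^{3/2}}.
\end{equation}
For $\Lambda=0$ this is the Bondi energy of the shear-free cut $u={\rm const}$, in the rest frame of the background (see Ref.\ \cite{Singleton} for the vacuum case). Put $P=\rho^{-1/2}$ and let $DP$ be the trace-free Hessian of $P$. Then $K=P^2+P\Delta P-|\nabla P|^2$, and Bochner's formula gives $\Delta K=P\Delta(\Delta+2)P-2|DP|^2$. The field equations give $4(m\rho^{3/2})_u=\rho^{1/2}(\Delta K-|\nabla m|^2/Q^2)$. Hence
\begin{equation}
\frac{dE}{du}=-\frac14\Big\langle\rho^{1/2}\Big(2|DP|^2+\frac{|\nabla m|^2}{Q^2}\Big)\Big\rangle .\label{loss}
\end{equation}
Here and below, terms containing $1/Q^2$ are omitted in vacuum.

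It is useful to put the equations in divergence form. Equations (\ref{charged}) imply $4(\rho m)_u=\Delta(K-m^2/2Q^2)$. In the variables $w=\rho-1$ and $n=\rho(m-M)$, with $U=(w,n)$, they are equivalent to
\begin{equation}
U_u={\cal A}U+{\cal N}(U).\label{system}
\end{equation}
The operator ${\cal A}$ acts on degree $l$ as the matrix ${\cal A}_l$, and
\begin{gather}
{\cal A}_l=\begin{pmatrix}0&-\lambda/2Q^2\\ -\lambda(\lambda-2)/8&3M\lambda/4Q^2\end{pmatrix},\qquad
{\cal N}=\Big(\frac{\Delta A}{2Q^2},\ \frac{\Delta B}{4}-\frac{3M\Delta A}{4Q^2}\Big),\\
A=-\frac{nw}{\rho},\qquad B=\frac{w^2}{\rho}+\frac{(1-\rho^{-2})\Delta w}{2}+\frac{|\nabla w|^2}{2\rho^3}-\frac{n^2}{2Q^2\rho^2}.\label{AB}
\end{gather}
The averages of $w$ and $n$ are conserved, and we set them to zero. The eigenvalues of ${\cal A}_l$ are
\begin{equation}
\sigma_l^\pm=\frac{\lambda}{8Q^2}\Big(3M\pm\sqrt{9M^2+4Q^2(\lambda-2)}\Big).
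\end{equation}
For $l\ge1$ we have $\sigma_l^-\le0$, while $\sigma_l\equiv\sigma_l^+\ge 0$ increases to infinity with $l$. In vacuum, Eq.\ (\ref{system}) holds with $n=0$, $U=w$ and
\begin{equation}
{\cal A}_l=\sigma_l=\frac{\lambda(\lambda-2)}{12|M|},\qquad {\cal N}=\frac{\Delta B}{6M}.
\end{equation}
For $l\geq2$ the $\sigma_l$ are the algebraically special growth rates of Refs.\ \cite{GD,CC,DGP}.

\section{Instability of naked singularities}

\begin{theorem}\label{main}
Assume (\ref{timelike}) and let $\Lambda$ be arbitrary. For all $\epsilon,T,\beta>0$ and every integer $k\geq2$ there is an exact solution (\ref{RT}), smooth for $u<0$, $r>0$, such that
\begin{gather}
\sum_{i\le k}\big\|\partial_u^i(\rho-1,\,m-M)\big\|_{C^k(S^2)}\le\epsilon\,e^{\beta u}\qquad\text{for }u\le-T,\label{small}\\
E(u)\to-\infty\qquad\text{as }u\to0 .\label{blow}
\end{gather}
\end{theorem}

Inequality (\ref{small}) makes the perturbation small on whole slices $t={\rm const}\le-T$, up to the singularity. On such a slice $u=t-r_*\le-T$. The difference between the metric and the background is $-(F-f)\,du^2+r^2w\,d\Omega^2$. Its components in the static orthonormal frame are bounded by $|F-f|/f$ and $|w|$, and
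\begin{equation}
\frac{|F-f|}{f}\le C\epsilon\,e^{\beta t}\,\frac{(r+r^{-1})\,e^{-\beta r_*}}{f}.
\end{equation}
The last factor is bounded on $0<r<r_+$, provided we take $\beta\ge|f'(r_+)|$ when there is a horizon. The perturbation of the Maxwell field, divided by the background field $|Q|/r^2$, is $O(\epsilon e^{\beta t}\,re^{-\beta r_*}/\sqrt f)$. Thus both relative perturbations are uniformly $O(\epsilon e^{\beta t})$, and the slices are spacelike for small $\epsilon$. If $\Lambda=0$ and there is no horizon, the perturbation decays exponentially at spatial infinity. The initial data then have mass $M$ and charge $Q$, and by (\ref{blow}) they radiate an infinite energy.

The charged and neutral cases both rest on the construction below, which extends the growing modes to exact solutions. We fix $\alpha=1/4$ and write $\|\cdot\|_\gamma$ for the H\"older norm $C^\gamma(S^2)$. A function is called even if it is invariant under the antipodal map.

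\begin{proposition}\label{manifold}
Let $\beta>0$ differ from all the $\sigma_l$, and let $L$ be the least $l\geq1$ with $\sigma_l>\beta$. For every $h\in C^\alpha$ with $\Pi_{<L}h=0$ and $\|h\|_\alpha$ small, Eq.\ (\ref{system}) has a solution $U^h=(w^h,n^h)$ with the following properties.
\begin{enumerate}
\item[(i)] It is smooth for $u<0$. For all $k$ and $T>0$ we have $\sum_{i\le k}\|\partial_u^iU^h\|_{C^k}\le C_{k,T}\|h\|_\alpha e^{\beta u}$ on $u\le-T$.
\item[(ii)] For $u\le0$ we have $\|w^h\|_\alpha\le C\|h\|_\alpha e^{\beta u}$ and $\|w^h-\sum_le^{\sigma_lu}\Pi_lh\|_\alpha\le C\|h\|_\alpha^2e^{\beta u}$.
\item[(iii)] As $u\to0$, $w^h$ tends uniformly to $h+\Gamma(h)$. The map $\Gamma$ is continuous, takes values in the degrees $1\le l<L$, and satisfies $\|\Gamma(h)\|_\alpha\le C\|h\|_\alpha^2$.
\item[(iv)] If $h$ is even, so is $U^h$. If $h$ is smooth, $U^h$ is smooth up to $u=0$.
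\end{enumerate}
\end{proposition}

\noindent{\it Proof.} We use the Lyapunov-Perron method in a norm that allows rough data.

{\it Norms.} Take a smooth $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Split a function $v$ into the blocks $v_0=\sum_l\zeta(l)\Pi_lv$ and $v_j=\sum_l[\zeta(2^{-j}l)-\zeta(2^{1-j}l)]\Pi_lv$ for $j\ge1$. We use three standard facts \cite{DX}.
\begin{itemize}
\item For non-integer $\gamma>0$, the norm $\|v\|_\gamma$ is equivalent to $\sup_j2^{j\gamma}\|v_j\|_\infty$, and $\|v\tilde v\|_\gamma\le C(\|v\|_\infty\|\tilde v\|_\gamma+\|v\|_\gamma\|\tilde v\|_\infty)$.
\item Bernstein's inequality: $\|\nabla v_j\|_\infty\le C2^j\|v_j\|_\infty$.
\item If $|a^{(i)}(l)|\le a_0\,2^{-ij}$ for $i\le3$ and $2^{j-2}\le l\le2^{j+2}$, then $\|\sum_la(l)\Pi_lv_j\|_\infty\le Ca_0\|v_j\|_\infty$. This follows by three summations by parts, because the second Ces\`aro means on $S^2$ are positive operators.
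\end{itemize}
Let $d=3$ if $Q\ne0$ and $d=4$ if $Q=0$. Put $\tau=\min(1,|u|)^{1/d}$ and $|U|_j=\|w_j\|_\infty+2^{-j}\|n_j\|_\infty$. Define Banach spaces $X$ and $Y$ of pairs with zero average by
\begin{equation}
\|U\|_X=\sup_{j,\,u<0}e^{-\beta u}\,2^{j\alpha}(1+2^j\tau)^2\,|U|_j,\qquad
\|G\|_Y=\sup_{j,\,u<0}e^{-\beta u}\,2^{j(2+\alpha-d)}\,\tau^2\,|G|_j .
\end{equation}
The blocks are required to be continuous for $u\le0$ in $X$, and for $u<0$ in $Y$.

{\it The nonlinearity.} The definition of $X$ gives
\begin{equation}
\|w\|_\alpha+\tau\big(\|w\|_{1+\alpha}+\|n\|_\alpha\big)+\tau^2\big(\|w\|_{2+\alpha}+\|n\|_{1+\alpha}\big)\le Ce^{\beta u}\|U\|_X .
\end{equation}
Expand $1/\rho$ in powers of $w$ in Eq.\ (\ref{AB}) and use the product inequality. The terms of degree $p\ge2$ come from $p$-linear maps that contribute at most $C^p\tau^{-2}e^{\beta u}\|U\|_X^p$ to $\|A\|_{1+\alpha}+\|B\|_\alpha$. The Laplacian costs a factor $2^{2j}$ on block $j$. So ${\cal N}$ is an analytic map from a ball of $X$ to $Y$, and it vanishes to second order at $0$.

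{\it The linear problem.} Given $G\in Y$, we solve $U_u={\cal A}U+G$ with $\Pi_{\ge L}w(0)=h$ and $U=O(e^{\beta u})$, one degree at a time. For $l<L$ the only solution is $\int_{-\infty}^ue^{(u-u'){\cal A}_l}G\,du'$. For $l\ge L$, let $p^\pm$ be the spectral projections of ${\cal A}_l$ (in vacuum $p^+=1$, $p^-=0$). Then
\begin{equation}
U=e^{\sigma_lu}z-\int_u^0e^{\sigma_l(u-u')}p^+G\,du'+\int_{-\infty}^ue^{\sigma_l^-(u-u')}p^-G\,du',\qquad z=p^+z.\label{duhamel}
\end{equation}
The range of $p^+$ is spanned by $(1,-2Q^2\sigma_l/\lambda)$, so the condition on $w(0)$ fixes $z$ uniquely.

In the variables $(w,n/l)$, the matrix $l^{-d}{\cal A}_l$ is a polynomial in $1/l$. At $1/l=0$ it has the simple eigenvalues $\pm1/4|Q|$, or $1/12|M|$ in vacuum. Hence $p^\pm$ and $l^{-d}\sigma_l^\pm$ are smooth in $1/l$ near $0$. By the multiplier bound, the kernels in (\ref{duhamel}) act on block $j$ with norm at most $Ce^{-c2^{dj}|u-u'|}$ when $j$ is large. Decreasing $c$ absorbs the weight $e^{\beta u}$. Since $2/d<1$,
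\begin{equation}
\int_{-\infty}^0e^{-c2^{dj}|u-u'|}\,\tau(u')^{-2}du'\le C\,2^{-dj}\min\big(2^{2j},\tau^{-2}\big)\le\frac{C\,2^{j(2-d)}}{(1+2^j\tau)^2}.
\end{equation}
This bounds both integrals in $X$. It also gives $|z|_j\le C2^{-j\alpha}(\|h\|_\alpha+\|G\|_Y)$, and the first term is then bounded in $X$ because $e^{-c2^{dj}|u|}\le C(1+2^j\tau)^{-2}$. The remaining blocks involve finitely many degrees, and for these it is enough that $\beta$ is not an eigenvalue. The solution $U={\cal S}(h,G)$ thus obeys $\|U\|_X\le C(\|h\|_\alpha+\|G\|_Y)$.

{\it Fixed point and smoothness.} Let $J_a$ be the generator of rotations with angular velocity $a\in\mathbb R^3$. By Bernstein's inequality, $\|J_aU\|_Y\le C|a|\,\|U\|_X$. For small $h$ and $a$, the implicit function theorem gives a unique small solution $U(h,a)\in X$ of
\begin{equation}
U={\cal S}\big(h,\ {\cal N}(U)+J_aU\big).
\end{equation}
It is analytic in $(h,a)$, and $U(0,a)=0$. Set $U^h=U(h,0)$. Then $\|U^h-{\cal S}(h,0)\|_X\le C\|h\|^2_\alpha$, which gives (ii) and (iii).

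For (i) we use Angenent's parameter trick \cite{Ang}. Rotations preserve both norms and commute with ${\cal A}$ and ${\cal N}$. By uniqueness, $U(h,a)=e^{uJ_a}U^h$. The left side is analytic in $a$, and its $a$-derivatives are $O(\|h\|_\alpha)$ in $X$. So $U^h$ is smooth in the angles for $u<0$, with the bounds in (i). Equation (\ref{system}) then bounds the $u$-derivatives.

Finally, $h\mapsto U^h$ commutes with $O(3)$, which gives the first part of (iv). If $h$ is smooth, its orbit under rotations is smooth in $C^\alpha$. All angular derivatives of $U^h$ then lie in $X$, and Eq.\ (\ref{system}) gives smoothness up to $u=0$. \hfill$\square$

\medskip
By (ii), every growing algebraically special mode is tangent to a family of exact solutions. For $M>0$ this includes a dipole with rate $\sigma_1=3M/2Q^2$, the Abraham-Lorentz runaway rate (compare Ref.\ \cite{NP}).

We now prove Theorem \ref{main}. Increasing $\beta$ only strengthens (\ref{small}), so we may assume that Proposition \ref{manifold} applies with $L\ge2$.

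\subsection{Reissner-Nordstr\"om spacetimes}

Let $Q\neq0$. By (i), the solution $U^h$ satisfies (\ref{small}) when $\|h\|_\alpha$ is small. We show that it satisfies (\ref{blow}) whenever $h$ is not in the Sobolev space $H^{1/2}(S^2)$.

By (ii) we may assume $|w|\le1/2$. The identity $2\av{|DP|^2}=\av{P\Delta(\Delta+2)P}$ controls the degrees $l\geq2$ of $P$ in $H^2$, and the lower degrees are bounded by $\|P\|_\infty$. Using $w=P^{-2}-1$ and $\|\nabla P\|_{L^4}^2\le C\|P\|_\infty\|P\|_{H^2}$, we get
\begin{equation}
\|\Delta w\|_{L^2}\le C\big(1+\|DP\|_{L^2}\big).
\end{equation}
Let $I(u)=\av{w\sqrt{-\Delta}\,w}$. The first of Eqs.\ (\ref{charged}) and the loss formula (\ref{loss}) give
\begin{equation}
\frac{dI}{du}=-\frac1{Q^2}\av{\nabla m\cdot\nabla\sqrt{-\Delta}\,w}\le C\|\nabla m\|_{L^2}\|\Delta w\|_{L^2}\le C\Big(1-\frac{dE}{du}\Big).
\end{equation}
Integrating from $u=-1$, we find $E(u)\le C-cI(u)$ for $-1<u<0$. If $h\notin H^{1/2}$, then (iii) and Fatou's lemma give $I(u)\to\infty$, and (\ref{blow}) follows.

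An explicit choice is
\begin{equation}
h=\delta\sum_{l=2^i\ge L}l^{-1/4}\sin^l\!\theta\,\cos l\varphi .
\end{equation}
Each term is a harmonic of degree $l$ and lies in its own block, so $\|h\|_\alpha\le C\delta$. Since $\av{\sin^{2l}\!\theta\cos^2l\varphi}\ge c\,l^{-1/2}$, each term contributes at least $c\delta^2$ to $\av{h\sqrt{-\Delta}\,h}$. The sum diverges, and Theorem \ref{main} is proved for $Q\ne0$.

This behavior is generic among the solutions $U^h$. The data in $H^{1/2}$ form a proper $F_\sigma$ subspace of the allowed $h\in C^\alpha$, hence a meager set. Also, since $\rho$ stays bounded, (\ref{blow}) forces $\min m\to-\infty$. By Eq.\ (\ref{kretschmann}), the curvature is then unbounded as $u\to0$ at every fixed $r$, for any $\Lambda$. The final cone carries a singularity that extends to infinity, a thunderbolt in the terminology of Hawking and Stewart \cite{HS}.

\subsection{Negative-mass Schwarzschild spacetimes}

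Let $Q=0$ and $M<0$. Now $E=M\av{\rho^{3/2}}$, so $\rho$ must become unbounded and a small-data argument is not enough. With $s=u/6M>0$, Eq.\ (\ref{vacuum}) is the Calabi flow
\begin{equation}
\rho_s=\Delta K,\qquad\av\rho=1 .
\end{equation}
We use the following published results.
\begin{itemize}
\item Smooth positive data have a unique smooth solution for all $s\ge0$ \cite{Chr}. As for any parabolic equation, it depends continuously on the data over bounded intervals. The Calabi energy ${\cal C}=\av{(K-1)^2\rho}$ does not increase \cite{Chr,Struwe}.
\item For even $v$ one has $\ln\av{e^v}\le\av v+\frac18\av{|\nabla v|^2}$ \cite{OPS}.
\item For any smooth path $\psi(s)$ with $\rho=1+\Delta\psi>0$,
\begin{equation}
\av{(\psi(s)-\psi(0))^2\rho(0)}^{1/2}\le C\int_0^s\av{\psi_s^2\,\rho}^{1/2}ds' ,\label{darvas}
\end{equation}
with $C$ independent of the path. This is the lower bound on the Mabuchi distance in Theorem 3 of Ref.\ \cite{Darvas}.
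\end{itemize}
Let $S=\av{\rho\ln\rho}$ be the entropy, and $S_0$ its value at $s=0$. The next lemma follows the compactness method of Refs.\ \cite{Struwe,BM}. The point is that its constants depend on no derivative of the data.

\begin{lemma}\label{calabi}
Let $\rho(0)\ge1/2$ be smooth and even, with $S_0\le1$. Then
\begin{equation}
S(s)\le2S_0,\qquad{\cal C}(s)\le\frac{S_0}{2s},\qquad\|\rho(s)-\rho(0)\|_{H^{-2}}\le C\sqrt{sS_0}.\label{apriori}
\end{equation}
On each interval $[s_1,s_2]\subset(0,\infty)$, the function $\phi=\frac12\ln\rho$ is bounded in $C^k$ by a constant depending only on $k$, $s_1$ and $s_2$.
\end{lemma}

\noindent{\it Proof.} The flow preserves evenness. Write $\rho=1+\Delta\psi$ with $\psi_s=K-1$. The Mabuchi energy ${\cal M}=\frac12S-\frac12\av{|\nabla\psi|^2}$ obeys
\begin{equation}
{\cal M}_s=\av{(\tfrac12\Delta\ln\rho+\rho-1)\psi_s}=-{\cal C}.
\end{equation}
Jensen's inequality gives $\av{\rho v}\le S+\ln\av{e^v}$ for every $v$. Taking $v=-4(\psi-\av\psi)$, we get $4\av{|\nabla\psi|^2}\le S+2\av{|\nabla\psi|^2}$, and hence ${\cal M}\ge S/4$. Since ${\cal M}(0)\le S_0/2$, it follows that $S\le2S_0$ and $\int_0^\infty{\cal C}\,ds\le S_0/2$. Monotonicity of ${\cal C}$ gives the second bound in (\ref{apriori}). Inequality (\ref{darvas}) and Cauchy-Schwarz give
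\begin{equation}
\|\psi(s)-\psi(0)\|_{L^2}\le C\sqrt{sS_0},\label{potential}
\end{equation}
which implies the third.

Next let $s\ge s_1/2$, so that $S$ and ${\cal C}$ are bounded. For a set $\Sigma$ of normalized area $b$, the choice $v=1_\Sigma\ln(1/b)$ gives $\av{1_\Sigma\rho}\le(S+\ln2)/\ln(1/b)$. Moreover
\begin{equation}
\av{1_\Sigma|K|\rho}\le\av{1_\Sigma\rho}+{\cal C}^{1/2}\av{1_\Sigma\rho}^{1/2}.
\end{equation}
So the source in $-\Delta\phi=K\rho-1$ is bounded in $L^1$ and has uniformly small mass on small discs. The Green function is at most $(2\pi)^{-1}|\ln{\rm dist}|+C$ in absolute value. Jensen's inequality, applied to the Green representation on each small disc, gives $\av{e^{6|\phi-\av\phi|}}\le C$ \cite{BM}. As $\av{e^{2\phi}}=1$, the average $\av\phi$ is bounded, and $\rho$ is bounded in $L^3$. Then $K\rho=(K\rho^{1/2})\rho^{1/2}$ is bounded in $L^{3/2}$. Hence $\phi$ is bounded in $W^{2,3/2}\subset C^{2/3}$.

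For higher derivatives, use $\phi_s=\frac12e^{-2\phi}\Delta[e^{-2\phi}(1-\Delta\phi)]$. With $k\geq1$ and $N=2k+2$,
\begin{equation}
\Delta^{k-1}\phi_s=-\tfrac12e^{-4\phi}\Delta^{k+1}\phi+{\cal R}.
\end{equation}
Here ${\cal R}$ is a sum of contractions of $\nabla^{a_1}\phi\cdots\nabla^{a_q}\phi$ with bounded coefficients, where $1\le a_i<N$ and $\sum a_i\le N$. By the H\"older bound, $\phi$ is the sum of a function bounded in $C^N$ and a function as small as we like in $L^\infty$. The Gagliardo-Nirenberg inequality applied to the second piece gives, for every $\delta>0$,
\begin{equation}
\|\nabla^a\phi\|_{L^{2N/a}}\le\big(\delta\|\phi\|_{H^N}+C_\delta\big)^{a/N},\qquad 1\le a<N .
\end{equation}
By H\"older's inequality, $\|{\cal R}\|_{L^2}\le C(\delta\|\phi\|_{H^N}+C_\delta)$. Choosing $\delta$ small, we find that $y=\av{(\Delta^k\phi)^2}$ satisfies
\begin{equation}
y_s=2\av{\Delta^{k+1}\phi\;\Delta^{k-1}\phi_s}\le C-c\av{(\Delta^{k+1}\phi)^2}\le C-c\,y^{1+1/k}.
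\end{equation}
The last step is interpolation with the bound on $\|\phi\|_{L^2}$. Thus $y$ is bounded for $s\ge s_1$, whatever its value at $s_1/2$. Sobolev embedding completes the proof. \hfill$\square$

\medskip
We now choose data with small entropy and large $\av{\rho^{3/2}}$. For $0\le\nu\le1$, let $b_\nu$ be $(\sin^2\theta+\nu)^{-2/3}$ minus its average. These functions are even, uniformly bounded below, and bounded in $L^{4/3}$. They converge in $L^{4/3}$ to $b_0$ as $\nu\to0$, but $b_0\notin L^{3/2}$. Let $V$ be the span of the even harmonics with $2\le l<L$. For $\nu>0$ and small $\eta>0$, consider
\begin{equation}
\rho(0)=1+\eta^2b_\nu+v,\qquad v\in V,\quad\|v\|_{L^2}\le\eta .
\end{equation}
Then $\rho(0)\geq1/2$. The function $(1+x)\ln(1+x)-x$ is convex and at most $C\min(x^2,|x|^{4/3})$, so $S_0\le C\eta^2$. All constants below are independent of $\eta$, $\nu$ and $v$.

We tune $v$ so that the flow joins one of the solutions $w^h$. By (\ref{apriori}) we can fix $s_1>0$, independent of $\eta$, with $6|M|s_1\le T/2$ and
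\begin{equation}
\|\Pi_{<L}(w(s_1)-w(0))\|_{L^2}\le CL^2\sqrt{s_1}\,\eta\le\eta/2 .
\end{equation}
Pinsker's inequality gives $\av{|w(s_1)|}\le\sqrt{2S(s_1)}\le C\eta$. Interpolating with the $C^k$ bounds of Lemma \ref{calabi}, we get $\|w(s_1)\|_\alpha\le C\eta^{2/3}$. Proposition \ref{manifold} therefore applies to the smooth even function $h=\Pi_{\ge L}w(s_1)$, and $\Gamma(h)\in V$. The map
\begin{equation}
v\mapsto v-\Pi_{<L}w(s_1)+\Gamma(h)
\end{equation}
is continuous, and its values have norm at most $\eta/2+C\eta^2+C\eta^{4/3}\le\eta$. By Brouwer's theorem it has a fixed point $v_\nu$, for which $w(s_1)=h+\Gamma(h)$. By (iv) and the uniqueness of smooth solutions, the flow coincides for $s\ge s_1$ with $w^h(u-6Ms_1)$. Property (i) now gives (\ref{small}) for small $\eta$, uniformly in $\nu$.

Fix such an $\eta$ and let $\nu\to0$. Along a subsequence $v_\nu\to v_0$. By Lemma \ref{calabi}, we may also assume that the solutions converge smoothly on compact subsets of $s>0$. The limit $\rho$ is a smooth positive solution and satisfies (\ref{small}). By the last bound in (\ref{apriori}),
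\begin{equation}
\rho(s)\to1+\eta^2b_0+v_0\qquad\text{in }H^{-2}\text{ as }s\to0 .
\end{equation}
If $\av{\rho^{3/2}}$ stayed bounded along a sequence $s\to0$, weak compactness would put $b_0$ in $L^{3/2}$. Hence $E=M\av{\rho^{3/2}}\to-\infty$, and the proof of Theorem \ref{main} is complete. \hfill$\square$

\medskip
The wave fronts of this solution become singular. Indeed ${\cal C}\to\infty$ as $u\to0$, since otherwise the proof of Lemma \ref{calabi} would bound $\phi$.

For $\Lambda=0$ the energy is also emitted in finite Bondi time $\int P\,du$. This is clear in the charged case, where $P$ is bounded. In vacuum, small entropy implies $P\le2$ on at least half of the sphere, so $\av P\le2+\sqrt{2\,{\rm Var}P}$. For even functions ${\rm Var}P\le\av{|\nabla P|^2}/6$. Therefore $\av{P^2}\le8+\av{|\nabla P|^2}$ and
\begin{equation}
\av{\psi_s}=\av{P^2}-2\av{|\nabla P|^2}-1\le7-\av{|\nabla P|^2}.
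\end{equation}
With (\ref{potential}), this bounds $\int_0^1\av{P^2}\,ds$ uniformly in $\nu$. By Fatou's lemma the bound holds for the limit, so the Bondi time is finite along almost every generator of null infinity.

\subsection{SAdS spacetime with reflecting boundary conditions}

For $\Lambda<0$ the solutions above deform the conformal boundary, so one may ask whether a reflecting boundary removes the instability. It fails to do so already at linear order. Let $Q=0$, $M<0$ and $\Lambda=-3/R^2$. In this subsection a prime denotes $d/dr_*$, $l\ge2$, and
\begin{equation}
c=\frac{\lambda-2}{2},\qquad\kappa=\frac{3|M|}{cR^2}.
\end{equation}
Two conditions at infinity are commonly imposed on the Zerilli function $\Psi_-$. The first is $\Psi_-=0$, the reflective condition of Ref.\ \cite{CC}. The second is $\Psi_-'+\kappa\Psi_-=0$, which keeps the boundary metric fixed \cite{MP}. At $r=0$ we impose $\Psi_-\sim r$ with no logarithm, as in Refs.\ \cite{GD,CC}.

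\begin{theorem}\label{ads}
With the first condition there is, for each $l\ge2$, exactly one $\sigma>0$ that admits a mode $e^{\sigma t}\Psi_-(r)$. It satisfies $\sigma_l<\sigma<\sigma_l+\kappa$. With the second condition there is a mode with $\sigma_l/2<\sigma<\sigma_l$ whenever $c^2(1+c)\ge36M^2/R^2$. The metric perturbations are smooth for all $r>0$.
\end{theorem}

\noindent{\it Proof.} Intertwining operators were applied to related problems in Refs.\ \cite{DG09,AD}. We use Chandrasekhar's. The Regge-Wheeler ($+$) and Zerilli ($-$) equations are \cite{Chandra,CC}
\begin{equation}
\Psi_\pm''=(V_\pm+\sigma^2)\Psi_\pm,\qquad V_\pm=W^2\pm W'-\sigma_l^2,\qquad W=\sigma_l-\frac{3Mf}{r(3M+cr)} .
\end{equation}
The function $W$ has a simple pole at $r_i=3|M|/c$ and tends to $\sigma_l+\kappa$ at infinity. The potential $V_+=f(\lambda/r^2+6|M|/r^3)$ is smooth and positive. Infinity is a regular endpoint at finite $r_*$.

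Let $\Psi_+\sim r^3$ be the regular solution, and put
\begin{equation}
\Psi_-=\Psi_+'-W\Psi_+,\qquad\text{so that}\qquad\Psi_-'+W\Psi_-=(\sigma^2-\sigma_l^2)\Psi_+ .\label{darboux}
\end{equation}
Then $\Psi_-$ solves the Zerilli equation and is a power series in $r$ beginning with $8|M|r$. It is therefore the admissible solution, which is unique up to scale. The function $\xi=(3M+cr)\Psi_-/r$ is smooth at $r_i$. The reconstruction formulas of Ref.\ \cite{CC} for the metric functions in Regge-Wheeler gauge become
\begin{equation}
K_{\rm RW}=(\sigma^2-\sigma_l^2)\Psi_++\frac{(1+c)\,\xi}{3M},\qquad H_1=\frac\sigma f\,(rK_{\rm RW}-\xi).
\end{equation}
Both are smooth for $r>0$. So is $H_0=H_2$, which is a combination of $K_{\rm RW}$ and $\partial_r(fH_1)/\sigma$.

Since $V_+>0$, the function $\Psi_+$ is positive. Its logarithmic derivative $Z=\Psi_+'/\Psi_+$ solves $Z'=V_++\sigma^2-Z^2$ and tends to $+\infty$ as $r\to0$. Let $Z_\infty(\sigma)$ be its value at infinity. This is continuous in $\sigma$, and the Wronskian identity shows that it is strictly increasing. The Riccati equation shows that $Z_\infty(\sigma)>\sigma$. For $\sigma=\sigma_l$, the function $W$ solves the same Riccati equation on $r>r_i$, and $W\to+\infty$ as $r\downarrow r_i$. Two solutions cannot cross, so
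\begin{equation}
Z_\infty(\sigma_l)<\sigma_l+\kappa .
\end{equation}
By (\ref{darboux}), the first boundary condition reads $Z_\infty(\sigma)=\sigma_l+\kappa$. This has exactly one root, and the root lies in $(\sigma_l,\sigma_l+\kappa)$. The second condition reads
\begin{equation}
\sigma^2-\sigma_l\big(Z_\infty(\sigma)-\kappa\big)=0 .
\end{equation}
The left side is positive at $\sigma=\sigma_l$. At $\sigma=\sigma_l/2$ it is less than $\sigma_l(\kappa-\sigma_l/4)$, which is nonpositive when $c^2(1+c)\ge36M^2/R^2$. There is therefore a root in between. \hfill$\square$

\medskip
The argument of Ref.\ \cite{CC} examines only $\sigma=\sigma_l$. The boundary condition does exclude that frequency, but the growing mode survives at a shifted one.

\section{Discussion}

Theorem \ref{main} covers every four-dimensional, spherically symmetric electrovacuum solution with a timelike singularity. This includes super-extremal solutions of positive mass and the inner static regions of charged black holes. The instability found in linear theory is present in the full equations, and nonlinear effects need not stop it. For $\Lambda=0$, no smallness of the initial perturbation bounds the radiated energy over any interval of time. In vacuum this happens while all algebraic curvature invariants keep their static values.

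The theorem has three limitations. First, there is no general theory of nonlinear evolution with a boundary at a timelike curvature singularity. We have constructed exact solutions that obey the curvature condition used in the linear literature, and the instability applies to any boundary prescription that admits them. We do not claim that generic data evolve in the same way. Second, $E$ is the Bondi energy only for $\Lambda=0$. For other $\Lambda$, the invariant statement is the blow-up of the spacetime curvature (with charge) or of the wave-front curvature (in vacuum). Third, for $\Lambda<0$ with a fixed conformal boundary we have proved only linear instability, and only in vacuum.

A natural next problem is the rotating case. The algebraically special modes of the super-extremal Kerr spacetime diverge in one of its two asymptotic regions \cite{DGP}, so a nonlinear result there would need a different construction.

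\end{document}
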